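\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title[Fast soliton scattering via conservation laws]
{Fast soliton scattering by delta impurities via conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Datchev and Holmer that a fast
soliton of the cubic Schr\"odinger equation is split by an attractive delta
potential in the proportions predicted by linear scattering. The solution is
compared with an explicit approximation by Gronwall's inequality in $L^2$,
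and conservation of mass and energy keeps the error small in $L^\infty$. We
use neither Strichartz estimates nor a projection onto the bound state. The
argument covers both signs of the potential, and gives a smaller error under
a weaker condition on the velocity.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

The focusing cubic Schr\"odinger equation on the line,
\begin{equation}
\label{E:free}
i\partial_t u+\tfrac12\partial_x^2u+|u|^2u=0,
\end{equation}
has the soliton solution
\[
h_1(x,t)=e^{ivx+i(1-v^2)t/2}\sech(x-x_0-vt).
\]
We take $v\gg1$ and $x_0\ll-1$, and send this soliton toward an impurity of
strength $q\neq0$:
\begin{equation}
\label{E:nls}
i\partial_t u+\tfrac12\partial_x^2u-q\delta_0(x)u+|u|^2u=0,
\end{equation}
\begin{equation}
\label{E:data}
u(x,0)=e^{ivx}\sech(x-x_0).
\end{equation}
The center of the soliton reaches the impurity at time $t_0=|x_0|/v$. For
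the physical background see Cao--Malomed \cite{CM} and
Goodman--Holmes--Weinstein \cite{GHW}.

The collision lasts for a time of order $1/v$, so one expects linear
scattering to decide how the mass is divided. The reflection coefficient of
$H_q=-\frac12\partial_x^2+q\delta_0$ at frequency $\lambda$ is
$r(\lambda)=q/(i\lambda-q)$. At frequency $v$ the reflection and
transmission coefficients are
\begin{equation}
\label{E:RT}
R=r(v)=\frac{q}{iv-q},\qquad T=1+R=\frac{iv}{iv-q}.
\end{equation}
For $q>0$, Holmer--Marzuola--Zworski \cite{HMZ} proved that the transmitted
fraction of the mass is close to $|T|^2$ up to times of order $\log v$. They
divide the evolution into three phases, and treat each by Strichartz
estimates which are uniform in $q$.

For $q<0$ the operator $H_q$ has the eigenfunction $|q|^{1/2}e^{-|q||x|}$,
and this uniformity is lost. Datchev--Holmer \cite{DH} overcame the loss by
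adding a cubic correction during the collision. Afterwards they split off
the component along the eigenfunction, evolve it nonlinearly, and repeat the
splitting on each short time interval. The three-phase Strichartz scheme has
also been applied to star graphs by Adami--Cacciapuoti--Finco--Noja
\cite{ACFN}, and to a fixed decaying potential by Hogan--Murphy \cite{HM}.
The latter allow a bound state, but in their setting the reflected wave is
negligible and uniformity in the potential is not needed.

In this paper we prove the following form of the main theorem of \cite{DH}
by a more elementary method.

\begin{thm}
\label{T:1}
Fix $0<\eps<\frac12$. Let $u$ solve \eqref{E:nls}, \eqref{E:data} with
$x_0\le-v^\eps$ and
\begin{equation}
\label{E:vlarge}
v\ge C_\eps+
\begin{cases}
C|q|^{1/(2-2\eps)}&\text{if }q<0,\\
(\max(\log q,0))^{1/\eps}&\text{if }q>0.
\end{cases}
\end{equation}
Then
\begin{equation}
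\label{E:mass}
\left|\frac12\int_{x>0}|u(x,t)|^2\,dx-\frac{v^2}{v^2+q^2}\right|
\le Cv^{-1+\eps}
\end{equation}
whenever
\[
\frac{|x_0|}{v}+v^{-1+\eps}\le t\le\eps\log v .
\]
The constant $C$ is absolute, and $C_\eps$ depends only on $\eps$.
\end{thm}

Theorem 1 of \cite{DH} has the same data and the same time interval. It
assumes $|q|\gtrsim1$ and
\[
v\ge C(\log|q|)^{1/\eps}+C|q|^{\frac{13}{14}(1+2\eps)}
+C_{\eps,n}\langle q\rangle^{1/n},
\]
and its error is
$\cO(|q|^{1/3}v^{-\frac76(1-2\eps)})+\cO(v^{-1+2\eps})$. Since
$1/(2-2\eps)\le\frac12(1+2\eps)$, it is contained in Theorem \ref{T:1}, as
is its repulsive counterpart in \cite[Theorem 3]{DH}. Datchev and Holmer
expected that their exponent $\frac{13}{14}(1+2\eps)$ could be lowered to
$\frac12(1+\eps)$, and \eqref{E:vlarge} achieves this up to $\cO(\eps^2)$.
We do not reach the rate $v^{-2}$ suggested by the numerics in \cite{HMZ2}.

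Theorem \ref{T:1} follows from a description of the outgoing waves. For
complex $\alpha$ with $|\alpha|\le1$, let $h_\alpha$ be the solution of the
free equation \eqref{E:free} with
\[
h_\alpha(x,t_0)=\alpha h_1(x,t_0).
\]
We write $\check f(x)=f(-x)$ and $q_-=\max(-q,0)$.

\begin{thm}
\label{T:2}
There are absolute constants $0<c\le1$ and $C$ with the following property.
Suppose $v\ge2$, $x_0\le-2\log v$ and $q\le e^{2|x_0|}$. Then the solution
of \eqref{E:nls}, \eqref{E:data} satisfies
\begin{equation}
\label{E:main}
\|u(t)-h_T(t)-\check h_R(t)\|_{L^2}
\le C\Big(\frac{e^t}{v}+e^{-v(t-t_0)/2}\Big)
\end{equation}
for
\[
t_0\le t\le t_*:=\log\frac{cv}{\sqrt{v+q_-}} .
\]
\end{thm}

The waves $h_T$ and $\check h_R$ are the ones found in \cite{HMZ,DH}. Their
resolution into solitons and radiation is a question about \eqref{E:free}
alone. It is answered by inverse scattering in \cite[\S4 and Appendix
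B]{HMZ}, and we do not return to it.

The proof has two ingredients. The first is a pair of operators $W_\pm$,
given by the method of images, which intertwine $H_0$ and $H_q$ exactly. We
apply $W_-$ to the incoming soliton for $t<t_0$, and $W_+$ to the two
outgoing waves for $t\ge t_0$. The two expressions agree at $t_0$ up to
$\cO(1/v)$, so they form an approximate solution $U$ which needs no separate
interaction phase.

The second ingredient is an $L^\infty$ bound for the error $w=u-U$. This
bound is all that the elementary $L^2$ estimate for $w$ requires, because
the potential drops out of that estimate. The obstacle, and the reason for
the use of Strichartz estimates in \cite{HMZ}, is that the energy of $u$ has
size $v^2$. However, the energy minus $v^2$ times the mass is bounded above,
and $U$ nearly solves $(2H_q-v^2)U=0$. Together these facts give
\[
\|\partial_xw\|_{L^2}\lesssim v^{1/2}+(v+q_-)\|w\|_{L^2}.
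\]
Hence $w$ is small in $L^\infty$ as soon as
$\|w\|_{L^2}\ll(v+q_-)^{-1/2}$, which leaves room for an error of size
$e^t/v$.

Several of the tools come from earlier work. The operator $W_-$ is the
expression in the propagator formulas of \cite[Lemma 2.1]{HMZ} and
\cite[Lemma 2.1]{DH}; see also Gaveau--Schulman \cite{GS}. The multiplier
bound \eqref{E:mult} is from \cite[Lemma 2.4]{HMZ}. Controlling a remainder
by a combination of energy and mass is standard in stability theory, as in
Weinstein \cite{W}, and \cite[\S6]{DH} applies the conservation laws to the
trapped component. What we add is the matching of $W_-$ with $W_+$ at $t_0$,
and the use of the conservation laws on the whole error. The only results
used without proof are the standard facts on the Cauchy problem stated in
\S\ref{S:scattering}.

The operators $W_\pm$ are defined in \S\ref{S:delta}. In
\S\ref{S:scattering} we define $U$ and reduce the theorems to three lemmas.
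The estimates for $U$ are proved in \S\ref{S:phases}, and the $L^\infty$
bound in \S\ref{S:energy}.

\section{Scattering by a delta function}
\label{S:delta}

From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and
inner product of $L^2(\RR)$, $\|\cdot\|_p$ is the $L^p(\RR)$ norm, and a
prime is a spatial derivative. The letter $C$ denotes absolute constants,
and $\cO(a)$ denotes a function with $L^2$ norm at most $Ca$. We put
\[
D=\partial_x-iv,\qquad N(f)=|f|^2f .
\]
Since $(|f|^2)'=2\Re(\bar ff')=2\Re(\bar f\,Df)$, we have
\begin{equation}
\label{E:sob}
\|f\|_{L^\infty(I)}^2\le2\|f\|_{L^2(I)}\min(\|f'\|,\|Df\|)
\end{equation}
when $f\in H^1(\RR)$ and $I$ is a half-line or the whole line.

The operator $H_q:H^1\to H^{-1}$ is defined by the Hermitian form
$\frac12\langle f',g'\rangle+qf(0)\overline{g(0)}$. On
\[
\mathcal D(H_q)=\{f\in H^1(\RR)\cap H^2(\RR\setminus\{0\}):
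f'(0^+)-f'(0^-)=2qf(0)\}
\]
it takes values in $L^2$ and acts as $-\frac12\partial_x^2$ away from the
origin. It commutes with $f\mapsto\check f$.

Let $K_\pm$ be the Fourier multiplier with symbol $r(\mp\lambda)$, with the
convention that $\partial_x$ has symbol $i\lambda$. Define
\[
W_\pm f(x)=f(x)+(K_\pm f)(\mp|x|).
\]
As $|r|\le1$, these operators have norm at most $3$ on $L^2$ and on $H^1$.

\begin{lem}
\label{L:images}
If $f\in H^2$, then $W_\pm f\in\mathcal D(H_q)$ and
\begin{equation}
\label{E:intertwine}
H_qW_\pm f=W_\pm H_0f .
\end{equation}
If $f\in H^1$, then
\begin{equation}
\label{E:frozen}
W_\pm f(x)=f(x)+r(\mp v)f(\mp|x|)+e(x),
\end{equation}
where $\|e\|\le Cv^{-1}\|Df\|$ and $\|e\|_\infty\le Cv^{-1/2}\|Df\|$.
\end{lem}

\begin{proof}
By the formula for $r$, the function $g=K_\pm f$ solves $\mp g'=q(f+g)$.
The jump of $(W_\pm f)'$ at the origin is therefore
$\mp2g'(0)=2qW_\pm f(0)$. Away from the origin,
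$(W_\pm f)''=W_\pm(f'')$. This proves the first assertion.

For the second, note that $r(-\lambda)=\overline{r(\lambda)}$ and
\begin{equation}
\label{E:mult}
|r(\lambda)-r(v)|=\frac{|q|\,|\lambda-v|}{|i\lambda-q|\,|iv-q|}
\le\frac{|\lambda-v|}{v}.
\end{equation}
By Plancherel's theorem $k=K_\pm f-r(\mp v)f$ satisfies
$\|k\|\le\|Df\|/v$, and $\|Dk\|\le2\|Df\|$ because $|r|\le1$. Now apply
\eqref{E:sob} to $k$ and use $e(x)=k(\mp|x|)$.
\end{proof}

\section{Soliton scattering}
\label{S:scattering}

We use the following facts about the Cauchy problem. For any real $q$ and
any data in $H^1$, equation \eqref{E:nls} has a unique solution in
$C(\RR;H^1)\cap C^1(\RR;H^{-1})$, and it conserves the mass and the energy
\begin{equation}
\label{E:cons}
\|u\|^2,\qquad \|u'\|^2+2q|u(0,t)|^2-\|u\|_4^4 .
\end{equation}
See \cite[Proposition 1]{FOO} or \cite[Proposition 2]{LFFKS} for the local
statement; the solution is global because \eqref{E:cons} and \eqref{E:sob}
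bound its $H^1$ norm. If $q=0$ and the data lie in $H^2$, the solution lies
in $C(\RR;H^2)\cap C^1(\RR;L^2)$ \cite[Chapter 5]{Caz}.

Assume the hypotheses of Theorem \ref{T:2}. We may suppose that
$t_0\le t_*$, and we note that $t_*\le\log v$. The constant $c$ will be
chosen last, and no constant in the lemmas depends on it. On $[0,t_*]$ we
define a combination $V$ of free waves and its correction $U$.

\medskip
\noindent\textbf{Phase 1 (Incoming).} For $0\le t<t_0$, put
\[
V=h_1,\qquad U=W_-h_1 .
\]

\noindent\textbf{Phase 2 (Outgoing).} For $t_0\le t\le t_*$, put
\[
V=h_T+\check h_R,\qquad U=W_+h_T+(W_+h_R)^{\vee}.
\]

On each phase, up to its endpoints, $U$ is continuous in $H^1$ and
continuously differentiable in $L^2$. On each phase we set
\begin{equation}
\label{E:wF}
w=u-U,\qquad F=i\partial_tU-H_qU+N(U).
\end{equation}
Errors will be measured by
\[
\beta(t)=v^{-1}+e^{-v|t-t_0|/2}\le2 .
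\]
We need three lemmas. The first is the usual $L^2$ estimate, and does not
depend on the particular choice of $u$ and $U$.

\begin{lem}
\label{L:L2}
Let $q\in\RR$, let $u$ be any $H^1$ solution of \eqref{E:nls}, and let
$U\in C([a,b];H^1)\cap C^1([a,b];L^2)$. Define $w$ and $F$ by \eqref{E:wF},
and suppose $F\in C([a,b];L^2)$. Then
\[
\|w(b)\|\le\|w(a)\|
+\int_a^b\Big(\big\|\tfrac12(u+U)\big\|_\infty^2\,\|w\|+\|F\|\Big)\,dt .
\]
\end{lem}

The other two concern the function $U$ defined above.

\begin{lem}
\label{L:U}
For $0\le t\le t_*$ we have $U(t)\in\mathcal D(H_q)$ and
\begin{align}
\|U-V\|+\|F\|&\le C\beta,\label{E:U1}\\
\|U\|_\infty&\le1+C\beta^{1/2},\label{E:U2}\\
\|(2H_q-v^2)U\|&\le Cv.\label{E:U3}
\end{align}
The initial error and the jump between the phases satisfy
\begin{equation}
\label{E:U4}
\|w(0)\|+\|U(t_0)-U(t_0^-)\|\le C/v .
\end{equation}
\end{lem}

\begin{lem}
\label{L:energy}
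If $0\le t\le t_*$ and $\eta:=(v+q_-)\|w(t)\|^2\le1$, then
$\|w(t)\|_\infty\le C\eta^{1/4}$.
\end{lem}

We first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{T:2}]
By \eqref{E:U1} it suffices to show that
\begin{equation}
\label{E:boot}
\|w(t)\|\le\frac{e^t}{cv}
\end{equation}
on $[0,t_*]$. Suppose this is false, and let $\tau$ be the infimum of the
times at which it fails. By the definition of $t_*$, \eqref{E:boot} says
that $\eta\le e^{2(t-t_*)}$. Since $\frac12(u+U)=U+\frac12w$, Lemma
\ref{L:energy} and \eqref{E:U2} give, for $0\le t<\tau$,
\[
\big\|\tfrac12(u+U)\big\|_\infty^2\le1+\gamma(t),\qquad
\gamma(t)=C\big(\beta(t)^{1/2}+e^{(t-t_*)/2}\big).
\]
We have
\[
\int_0^{t_*}\gamma\le C(v^{-1/2}\log v+1)\le C,\qquad
\int_0^t\beta\le\frac{t+4}{v}.
\]
Apply Lemma \ref{L:L2} on each phase, and use \eqref{E:U1} and
\eqref{E:U4}. With an absolute constant $C_1$, this gives
\[
\|w(t)\|\le\frac{C_1(1+t)}{v}+\int_0^t(1+\gamma)\|w\|,
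\qquad0\le t\le\tau .
\]
Thus $y=\|w\|+C_1/v$ obeys $y(t)\le2C_1/v+\int_0^t(1+\gamma)y$. Gronwall's
inequality yields $\|w(\tau)\|\le C_2e^\tau/v$, where $C_2\ge1$ is absolute
and independent of $c$. Choose $c=1/(2C_2)$. Then \eqref{E:boot} holds
strictly at $\tau$. As $\|w\|$ is right continuous, this contradicts the
definition of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
In \eqref{E:vlarge} take $C\ge2/c^2$, and take $C_\eps\ge2$ so large that
$v\ge C_\eps$ implies $v^\eps\ge2\log v$ and $v^{1-2\eps}\ge2/c^2$. Then
the hypotheses of Theorem \ref{T:2} hold. Moreover
$v+q_-\le c^2v^{2-2\eps}$, which means that $\eps\log v\le t_*$. For the
times in question we have $e^t\le v^\eps$ and $\beta(t)\le2/v$. By
\eqref{E:main} and the tail bound \eqref{E:tail} below,
\[
\big|\,\|u\|_{L^2(x>0)}-\|h_T\|\,\big|
\le\|u-V\|+\|h_T\|_{L^2(x<0)}+\|h_R\|_{L^2(x<0)}\le Cv^{-1+\eps}.
\]
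Both norms on the left are at most $\sqrt2$, and
$\|h_T\|^2=2|T|^2=2v^2/(v^2+q^2)$. This proves \eqref{E:mass}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:L2}]
We have $i\partial_tw=H_qw-(N(u)-N(U))-F$ in $H^{-1}$. With
$m=\frac12(u+U)$,
\[
\Im\big((N(u)-N(U))\bar w\big)=(|u|^2-|U|^2)\Im(U\bar w)
=2\Re(m\bar w)\Im(m\bar w),
\]
and the modulus of this is at most $|m|^2|w|^2$. Pair the equation with $w$
and take imaginary parts. The term containing $H_q$ is real, so
\[
\frac12\frac{d}{dt}\|w\|^2\le\|m\|_\infty^2\|w\|^2+\|F\|\,\|w\| .
\]
Divide by $(\|w\|^2+\delta)^{1/2}$, integrate, and let $\delta\downarrow0$.
\end{proof}

\section{Phases 1 and 2}
\label{S:phases}

Both phases rest on the following bounds for the free waves, in which $q$
plays no role.

\begin{lem}
\label{L:free}
For $|\alpha|\le1$ and all $t$,
\begin{equation}
\label{E:hbounds}
\|h_\alpha\|_\infty\le1,\qquad\|Dh_\alpha\|\le2,\qquad
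\|D^2h_\alpha\|\le Ce^{|t-t_0|}.
\end{equation}
If $\pm(t-t_0)\ge0$, then
\begin{equation}
\label{E:tail}
\|h_\alpha(t)\|_{L^2(\pm x<0)}\le4\beta(t).
\end{equation}
\end{lem}

We postpone its proof to the end of the section.

\begin{proof}[Proof of Lemma \ref{L:U}]
Take the lower sign in Phase 1 and the upper sign in Phase 2. Let $f$ be
$h_\alpha(t)$ or $N(h_\alpha(t))$. Since $|DN(h)|\le3|h|^2|Dh|$, Lemma
\ref{L:free} and \eqref{E:sob} give
\begin{equation}
\label{E:ftail}
\|Df\|\le6,\qquad\|f\|_{L^2(\pm x<0)}\le4\beta,\qquad
\|f\|_{L^\infty(\pm x<0)}\le C\beta^{1/2}.
\end{equation}
The term $f(\mp|x|)$ in \eqref{E:frozen} involves only this half-line, so
\begin{equation}
\label{E:Wf}
\|W_\pm f-f\|\le C\beta,\qquad\|W_\pm f-f\|_\infty\le C\beta^{1/2}.
\end{equation}

Consider Phase 2. For every $x\ne0$, one of the two terms of
$V=h_T(x)+h_R(-x)$ is evaluated at a negative point, and the other has
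modulus at most $1$. Hence \eqref{E:ftail} gives
\[
\|V\|_\infty\le1+C\beta^{1/2},\qquad
\|N(V)-N(h_T)-N(\check h_R)\|\le6\|h_T\check h_R\|\le C\beta .
\]
With \eqref{E:Wf} this proves \eqref{E:U2} and $U=V+\cO(\beta)$. As $U$ and
$V$ are bounded, we also get $N(U)=N(V)+\cO(\beta)$. By
\eqref{E:intertwine}, $U\in\mathcal D(H_q)$ and
$(i\partial_t-H_q)W_\pm h_\alpha=-W_\pm N(h_\alpha)$. Using \eqref{E:Wf}
again,
\begin{align*}
F&=N(U)-W_+N(h_T)-(W_+N(h_R))^\vee\\
&=N(V)-N(h_T)-N(\check h_R)+\cO(\beta)=\cO(\beta).
\end{align*}
In Phase 1 there is only one wave and $F=N(U)-W_-N(h_1)$, so \eqref{E:U1}
and \eqref{E:U2} follow directly from \eqref{E:Wf}.

Next, \eqref{E:intertwine} gives
\[
(2H_q-v^2)W_\pm h_\alpha=-W_\pm(D^2+2ivD)h_\alpha .
\]
Since $e^{|t-t_0|}\le e^{t_*}\le v$, \eqref{E:U3} follows from
\eqref{E:hbounds}.

It remains to prove \eqref{E:U4}. We have $u(0)=V(0)$, and
$\beta(0)\le2/v$ because $|x_0|\ge2\log v$. So $\|w(0)\|\le C/v$ by
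\eqref{E:U1}. For the jump put $S=h_1(t_0)$. By \eqref{E:frozen},
\begin{align*}
U(t_0^-)&=S(x)+RS(|x|)+\cO(1/v),\\
U(t_0)&=TS(x)+RS(-x)+\bar R(T+R)S(-|x|)+\cO(1/v).
\end{align*}
From \eqref{E:RT} we have $T=1+R$ and $\bar R(T+R)=-R$. The main terms are
therefore equal, because $S(x)+S(-x)-S(-|x|)=S(|x|)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:free}]
Put $s=t-t_0$. By Galilean invariance,
\[
h_\alpha(x,t)=e^{ivx-iv^2t/2+it_0/2}\,\psi(x-vs,s),
\]
where $\psi(y,s)$ solves \eqref{E:free} with $\psi(y,0)=\alpha\sech y$. We
must show that
\[
\|\psi\|_\infty\le1,\quad\|\psi'\|\le2,\quad\|\psi''\|\le Ce^{|s|},\quad
\|\psi\|_{L^2(|y|>v|s|)}\le4\beta .
\]
These are clear at $s=0$. By the symmetry
$\psi\mapsto\overline{\psi(y,-s)}$ we may assume $s>0$.

Let $a=|\alpha|^2$. The conservation laws read
\[
\|\psi\|^2=2a,\qquad\|\psi'\|^2-\|\psi\|_4^4=\tfrac23a-\tfrac43a^2 .
\]
At a fixed time put $\rho=|\psi|$ and $M=\max\rho$. We complete the square
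in the manner of Bogomolny \cite{B}. Since $|\rho'|\le|\psi'|$, and $\rho$
passes from $0$ to $M$ and back,
\begin{align*}
\tfrac23a-\tfrac43a^2+2aM^2
&\ge\int\big(\rho'^2+\rho^2(M^2-\rho^2)\big)\,dy
\ge2\int|\rho'|\,\rho\sqrt{M^2-\rho^2}\,dy\\
&\ge4\int_0^Mz\sqrt{M^2-z^2}\,dz=\tfrac43M^3 .
\end{align*}
If $M>1$, the left side increases with $a\in[0,1]$. Replacing $a$ by $1$
then gives $(M-1)^2(2M+1)\le0$, which is impossible. So $M\le1$, and
$\|\psi'\|^2\le\frac23+\|\psi\|^2\le4$.

Apply Lemma \ref{L:L2} with $q=0$ and $F=0$ to $\psi(s+\delta)$ and
$\psi(s)$. Gronwall's inequality gives
$\|\psi(s+\delta)-\psi(s)\|\le e^s\|\psi(\delta)-\psi(0)\|$. Dividing by
$\delta$ and letting $\delta\downarrow0$, we find
$\|\partial_s\psi\|\le Ce^s$. The equation then gives $\|\psi''\|\le Ce^s$.

Finally, fix $s>0$. Let $\theta(y)$ equal $0$ for $|y|\le vs/2$ and $1$ for
$|y|\ge vs$, and be linear in between. Then
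\[
\frac12\frac{d}{d\sigma}\|\theta\psi(\sigma)\|^2
=\Im\int\theta\theta'\,\bar\psi\psi'\,dy
\le\frac{4}{vs}\|\theta\psi(\sigma)\| .
\]
Integrating over $0\le\sigma\le s$, we obtain
\[
\|\theta\psi(s)\|\le\|\theta\sech\|+4/v\le2e^{-vs/2}+4/v\le4\beta .
\qedhere
\]
\end{proof}

\section{The energy estimate}
\label{S:energy}

\begin{proof}[Proof of Lemma \ref{L:energy}]
Let
\[
Q(f)=\|f'\|^2+2q|f(0)|^2-v^2\|f\|^2
\]
be the quadratic form of $2H_q-v^2$. By \eqref{E:cons}, $Q(u)-\|u\|_4^4$ is
conserved. For the data \eqref{E:data} we have $\|u\|^2=2$,
$\|u'\|^2=2v^2+\frac23$ and $\|u\|_4^4=\frac43$. Thus the terms of size
$v^2$ cancel, and since $q\le e^{2|x_0|}$,
\[
Q(u)-\|u\|_4^4=-\tfrac23+2q\sech^2x_0\le8 .
\]
By \eqref{E:U2} we have
$\|u\|_4^4\le2\|u\|_\infty^2\le C+4\|w\|_\infty^2$. Expand $Q(u)=Q(U+w)$,
and use $U\in\mathcal D(H_q)$, \eqref{E:U3} and $\|u+w\|\le\sqrt2+1$:
\[
Q(w)=Q(u)-\Re\big\langle(2H_q-v^2)U,\,u+w\big\rangle
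\le Cv+4\|w\|_\infty^2 .
\]
Consequently
\[
\|w'\|^2\le v^2\|w\|^2+(2q_-+4)\|w\|_\infty^2+Cv .
\]
Multiply by $\|w\|^2$ and apply \eqref{E:sob} to get
\[
\tfrac14\|w\|_\infty^4\le\eta^2+4\eta\|w\|_\infty^2+C\eta
\le\tfrac18\|w\|_\infty^4+33\eta^2+C\eta .
\]
As $\eta\le1$, it follows that $\|w\|_\infty^4\le C\eta$.
\end{proof}

\end{document}
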